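\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\whit}{whit}
\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\conv}{conv}

\title{Irreducible Curves are Self-Overlapping:\\ A Proof by Cutting and Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Wenk proved that a generic closed plane curve with Whitney index~1 and a positive outer basepoint bounds an immersed disk, provided that none of its proper direct splits bounds a positively immersed disk. Their proof rests on the structure theory of minimum area homotopies. Our first contribution is a short proof that uses no homotopies. It consists of one strip of triangles and one cut-and-glue move. Our second contribution is to derive their wrapping theorem from the same two ingredients, with a sharp bound: one wrap per negative crossing is enough.
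\end{abstract}

\section{Introduction}

A closed plane curve is \emph{self-overlapping} if it is the boundary of an orientation-preserving immersion of a disk. For a polygon, one can picture building such a disk from paper triangles, which lie face up on a table and are taped together along their sides. There is a slightly weaker way to succeed, in which the triangles at some boundary vertices fan out through more than a full turn. We call the result a \emph{filling}, and we call these vertices its \emph{branch points}. Fillings are easy to construct. A branch point can then be slid along the boundary, like the slider of a zipper, until the disk comes apart at a crossing of the curve. We use these two observations to reprove the main results of Evans and Wenk~\cite{EW}, which also appear in their extended abstract with Fasy~\cite{EFW}.

\subsection{Related work}

\paragraph{Self-Overlapping Curves and Interior Boundaries.}
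Titus~\cite{Titus61} showed how to recognize self-overlapping curves and, more generally, \emph{interior boundaries}, whose disks are allowed to branch. Blank~\cite{Blank} and Marx~\cite{Marx} gave criteria in terms of words. Shor and Van Wyk~\cite{SVW} described immersed disks by triangulations, and we adopt their point of view.

\paragraph{Minimum Homotopy Area.}
Building on Chambers and Wang~\cite{CW}, Fasy, Karako\c{c} and Wenk~\cite{FKW} proved that every generic curve has a nullhomotopy of least area that contracts self-overlapping subcurves one at a time. They start from a solution of Plateau's problem and eliminate unwanted homotopy moves. The later algorithm of Chang et al.~\cite{CFMMW} takes this structure theorem as an input, and so does the proof in~\cite{EW}. That proof wraps the curve in Jordan curves and builds a sense-preserving nullhomotopy by cancelling negative loops against wraps. It then shows that this homotopy has least area, and applies the structure theorem to obtain a decomposition into self-overlapping curves. We know of no other proof.

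\paragraph{Moving Branch Points.}
Our cut-and-glue move is a boundary version of the standard surgery that moves a branch point along two paths with the same image; see Calsamiglia, Deroin and Francaviglia~\cite{CDF}. Cutting a disk along an interior lift of its own boundary is the idea behind the cuts of Titus~\cite{Titus61}, and disks break in a similar way in combinatorial Floer homology~\cite{dSRS}.

\subsection{New Results}

The \emph{direct split} of a curve at a crossing is the closed subcurve between the two visits to that crossing. A curve is \emph{irreducible} if none of these subcurves is self-overlapping. Our first contribution is a simpler proof of the main theorem of~\cite{EW}: an irreducible curve with Whitney index~1 and a positive outer basepoint is self-overlapping (Theorem~\ref{thm:main}). It has two steps.
\begin{itemize}
\item If a filling has a branch point, then some direct split has a filling (Lemma~\ref{lem:slide}).
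\item After enough wraps, a curve is filled by a single strip of triangles (Lemma~\ref{lem:strip}).
\end{itemize}
The idea of wrapping, and the comparison of Whitney indices that ends the proof, are taken from~\cite{EW}. It is also known that the boundary of a branched disk splits into self-overlapping curves~\cite{EW,FKW}. What we add is that the two lemmas, both proved from scratch, replace the loop cancellation and the whole theory of homotopy area, including the structure theorem of~\cite{FKW}. The only outside facts needed are the classical ones in Section~\ref{sec:prelim}.

Our second contribution concerns the number of wraps that turn a curve with $n_-$ negative crossings into an interior boundary. The proof in~\cite{EW} uses $n_-+1$. We show that $n_-$ are enough, which is best possible (Theorem~\ref{thm:wrap}). This count is not needed for the main theorem.

\section{Preliminaries}\label{sec:prelim}

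\subsection{Generic Curves and Their Splits}

A \emph{curve} is a closed, piecewise regular path $\gamma:[0,1]\to\R^2$ without cusps. We assume that it is \emph{generic}: it has finitely many multiple points, and each of them is a double point at which the two strands cross and the four incident arcs have distinct directions. These points are its \emph{crossings}. The \emph{basepoint} $\gamma(0)$ is not a crossing. A \emph{polygon} is a piecewise linear curve; its strands may bend at a crossing.

The basepoint is \emph{outer} if it borders the unbounded face. It is \emph{positive outer} if that face lies on the right of $\gamma$ there, so that the face on the left has winding number~$1$.

Let $v=\gamma(t_v)=\gamma(t_v^*)$ be a crossing, with $t_v<t_v^*$. The \emph{direct split} $\gamma_v$ is $\gamma|_{[t_v,t_v^*]}$, based at $v$. The \emph{indirect split} is the rest of $\gamma$, based at $\gamma(0)$. Both are curves with fewer crossings than $\gamma$, and a direct split of $\gamma_v$ is a direct split of $\gamma$. We do not count $\gamma$ as a split of itself, so our direct splits are the \emph{proper} direct splits of~\cite{EW}.

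\subsection{Immersed Disks and Whitney Indices}

So that corners need no special treatment, we call $\gamma$ \emph{self-overlapping} if it is the boundary of a continuous, locally injective, orientation-preserving map $F:\mathbb{D}^2\to\R^2$. For regular curves this agrees with the smooth definition. Indeed, the local restrictions of $F$ are the charts of a smooth structure in which $F$ has full rank, and the disk has only one smooth structure up to diffeomorphism. A point $p$ off the curve has exactly $\wn(p,\gamma)$ preimages under $F$, where $\wn$ denotes the winding number.

The \emph{Whitney index} $\whit(\gamma)$ is the total turning of the tangent, corners included, divided by $2\pi$. We use three classical facts about it~\cite{Hopf,Whitney,Titus61}.
\begin{itemize}
\item A simple curve has index $1$ if it is counterclockwise, and $-1$ otherwise.
\item A self-overlapping curve has index $1$.
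\item The indices of the two splits at a crossing add up to $\whit(\gamma)$.
\end{itemize}

Orientation-preserving homeomorphisms of the plane that carry one curve to another respect all of these notions. For the Whitney index, this follows by splitting until all pieces are simple. In particular, rounding a corner changes nothing. Every finite plane graph is carried to a piecewise linear one by such a homeomorphism~\cite{Moise}, so we are free to work with polygons.

\section{Fillings}\label{sec:fillings}

This section defines fillings and shows that a branch point forces a filling to split (Lemma~\ref{lem:slide}).

\subsection{Branch Points}

Take finitely many triangles in the plane, with repetitions allowed, and glue some pairs of them along common sides. Suppose that the result is a closed disk $D$, and let $f:D\to\R^2$ return each triangle to its place. We call $D$ a \emph{filling} of a polygon $\delta$ if
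\begin{enumerate}
\item $f$ is locally injective at every interior point of $D$, and
\item $f$ traces out $\delta$ when $\partial D$ is traversed with $D$ on the left.
\end{enumerate}
The \emph{angle} at a boundary vertex of $D$ is the sum of the angles of the triangles there. It is not equal to $2\pi$, because $\delta$ never doubles back on itself. If it is less than $2\pi$, then $f$ is locally injective at the vertex. If it is more than $2\pi$, we call the vertex a \emph{branch point}. Thus a polygon that has a filling without branch points is self-overlapping.

\subsection{Sliding a Branch Point}

\begin{lemma}[Branched Fillings Split]\label{lem:slide}
If a polygon $\delta$ has a filling with a branch point, then $\delta$ has a crossing at which both splits have fillings.
\end{lemma}

\begin{proof}
Let $f:D\to\R^2$ be the filling. Since $f$ is open on the interior of $D$, a linear function of $f$ attains its maximum over a subdisk on the boundary of that subdisk. Hence
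\begin{equation}\label{eq:hull}
f(E)\subseteq\conv f(\partial E)\qquad\text{for every closed disk }E\subseteq D.
\end{equation}
Draw the lines through the sides of all the triangles, triangulate the bounded cells of this arrangement, and subdivide $D$ accordingly. Now all triangles of $D$ come from one triangulation in the plane, which stays fixed from here on.

Let $x$ be a branch point, and let $e$ be the boundary edge from $x$ to the next vertex $y$. Starting from $e$, turn about $x$ inside $D$ through a sector of angle $2\pi$. The angle at $x$ is larger than this, so we arrive at an interior edge $e'$, from $x$ to a vertex $y'$, with $f(e')=f(e)$; see Figure~\ref{fig:slide}. We have $y'\ne y$. Otherwise $e\cup e'$ would bound a subdisk, and by~\eqref{eq:hull} its image would lie in the segment $f(e)$, which is impossible since $f$ is open.

\emph{Cut $D$ along $e'$, and glue the sector's copy of $e'$ to $e$}, matching points with the same image. The map $f$ is locally injective at the new interior points, because the two triangles along the seam lie on opposite sides of $f(e)$ and the tip of the sector has angle $2\pi$. The other copy of $e'$ has its triangle on the left, and it takes the place of $e$ in the boundary. In both cases below, the gluing folds together two consecutive edges of a disk with more than two boundary edges, so it produces a disk again.

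\textbf{Case 1:} $y'\in\partial D$. Then $f(y)=f(y')$ is a crossing of $\delta$, and the cut separates $D$ into two disks. After the gluing, the boundary of the disk that contains the sector traces $\delta$ from $y$ to $y'$. The boundary of the other disk traces $\delta$ from $y'$ to $x$ and then along $f(e)$. These disks are fillings of the two splits, and we are done.

\textbf{Case 2:} $y'\notin\partial D$. Then the cut is a slit, and the gluing produces a new filling of $\delta$. The vertices $y$ and $y'$ have merged into one boundary vertex, whose angle is $2\pi$ plus the old angle at $y$. So the new filling has a branch point one edge further along $\delta$, and we repeat the move there.

If Case~1 never occurred, the branch point would travel all the way around $\delta$, and at some time it would lie over an extreme point of $\conv\delta$. But a neighborhood of a branch point covers a neighborhood of its image. This contradicts~\eqref{eq:hull}, which holds for every filling.
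\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\begin{scope}
\draw (0,0) circle (1.5);
\draw[very thick,blue] (270:1.5) arc (270:335:1.5);
\draw[very thick,red] (270:1.5) -- node[left] {$e'$} (0,0.1);
\fill (270:1.5) circle (1.7pt) node[below] {$x$};
\fill (335:1.5) circle (1.7pt) node[right] {$y$};
\fill (0,0.1) circle (1.7pt) node[above] {$y'$};
\node[blue] at (303:1.75) {$e$};
\node at (0.4,-1.1) {$2\pi$};
\end{scope}
\begin{scope}[xshift=-5cm]
\draw (0,0) circle (1.5);
\draw[very thick,blue] (270:1.5) arc (270:335:1.5);
\draw[very thick,red] (270:1.5) -- node[left] {$e'$} (90:1.5);
\fill (270:1.5) circle (1.7pt) node[below] {$x$};
\fill (335:1.5) circle (1.7pt) node[right] {$y$};
\fill (90:1.5) circle (1.7pt) node[above] {$y'$};
\node[blue] at (303:1.75) {$e$};
\node at (0.4,-1.1) {$2\pi$};
\end{scope}
\end{tikzpicture}
\caption{The abstract disk $D$ in Case~1 (left) and Case~2 (right). The edges $e$ and $e'$ have the same image in the plane.}
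\label{fig:slide}
\end{figure}

\section{Wraps and Irreducible Curves}\label{sec:wraps}

We now fill a wrapped curve (Lemma~\ref{lem:strip}) and deduce the main theorem (Theorem~\ref{thm:main}). Afterwards we count the wraps (Theorem~\ref{thm:wrap}).

\subsection{Wraps}

Let $\gamma$ have a positive outer basepoint. Choose a counterclockwise Jordan curve $\alpha$ that passes through $\gamma(0)$ and encloses the rest of $\gamma$. The \emph{wrap} $\Wr_+(\gamma)$ starts at another point of $\alpha$, follows $\alpha$ to $\gamma(0)$, traverses $\gamma$, and completes $\alpha$. It is drawn so that $\gamma(0)$ is a generic crossing, and it is defined up to orientation-preserving homeomorphism. The splits at the new crossing are $\gamma$ and $\alpha$. Writing $\Wr_+^k$ for $k$ successive wraps, we therefore have
\begin{equation}\label{eq:index}
\whit(\Wr_+^k(\gamma))=\whit(\gamma)+k.
\end{equation}
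The direct splits of $\Wr_+^k(\gamma)$ are the curves $\Wr_+^j(\gamma)$ with $0\le j<k$, together with the direct splits of $\gamma$.

We will use the following drawing of $\Wr_+^k(\gamma)$. Identify $\R^2$ with $\mathbb{C}$. Make $\gamma$ and $\alpha$ polygons, and use the piecewise linear Schoenflies theorem~\cite{Moise} to carry $\alpha$ to a tiny triangle whose unique top corner is $\gamma(0)=0$. Then $\gamma$ is a tiny polygon $q_0q_1\cdots q_m$ with $q_0=q_m=0$, and the rest of it lies below the real axis. Put $\omega=e^{2\pi\sqrt{-1}/3}$ and $c_j=j\omega^j$. Then
\begin{equation}\label{eq:spiral}
\Wr_+^k(\gamma)\;=\;c_{3k}\;q_0\,q_1\cdots q_m\;c_1\,c_2\cdots c_{3k}.
\end{equation}
This polygon runs in along the real axis, traverses $\gamma$, and spirals back out; see Figure~\ref{fig:spiral}. Its new crossings are $c_0,c_3,\dots,c_{3k-3}$, and its wraps are the nested quadrilaterals $c_{3j}c_{3j+1}c_{3j+2}c_{3j+3}$ for $0\le j<k$.

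\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.6]
\filldraw[fill=blue!20,draw=blue] (0,0) -- (-0.4,-0.6) -- (0.25,-0.3) -- cycle;
\draw[thick] (0,0) -- (-0.5,0.866) node[above] {$c_1$}
 -- (-1,-1.732) node[below] {$c_2$}
 -- (3,0) node[above right] {$c_3$}
 -- (-2,3.464) node[left] {$c_4$}
 -- (-2.5,-4.33) node[left] {$c_5$}
 -- (6,0) node[right] {$c_6$};
\draw[thick,->] (6,0) -- (1.2,0);
\draw[thick] (1.2,0) -- (0,0);
\node[blue] at (0.1,-0.8) {$\gamma$};
\end{tikzpicture}
\caption{The polygon $\Wr_+^2(\gamma)$. The curve $\gamma$ lies in the shaded triangle.}
\label{fig:spiral}
\end{figure}

\begin{lemma}[Wrapped Curves Have Fillings]\label{lem:strip}
For every sufficiently large $k$, the polygon~\eqref{eq:spiral} has a filling.
\end{lemma}

\begin{proof}
For $j\ge1$, the counterclockwise triangle $c_jc_{j+1}c_{j+2}$ contains the triangle with corners $1,\omega,\omega^2$, so $\gamma$ lies in its interior. This has two consequences.
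\begin{enumerate}
\item[(a)] Every triangle $q_ic_jc_{j+1}$ is counterclockwise.
\item[(b)] One of $c_j,c_{j+1},c_{j+2}$ lies strictly to the left of any given side $q_{i-1}q_i$.
\end{enumerate}
We move a segment $q_ic_j$ from $q_mc_1$ to $q_0c_{3k}$, laying down one triangle at each step. If $i>0$ and $c_j$ lies strictly to the left of $q_{i-1}q_i$, lay down $q_{i-1}q_ic_j$ and decrease $i$ by one. Otherwise, lay down $q_ic_jc_{j+1}$ and increase $j$ by one. By~(b), we reach $i=0$ with $j\le 2m+1$. For any $k$ with $3k\ge 2m+1$, we continue until $j=3k$.

Glue each triangle to the next along the position of the moving segment that they share. The resulting strip is a disk with boundary~\eqref{eq:spiral}. All of its triangles are counterclockwise, by~(a) and by our rule, so consecutive triangles lie on opposite sides of their shared segment. Since the strip has no interior vertices, it is a filling.
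\end{proof}

\subsection{Irreducible Curves}

\begin{theorem}[Irreducibility Criterion, Evans and Wenk~\cite{EW}]\label{thm:main}
Let $\gamma$ be a curve with a positive outer basepoint and $\whit(\gamma)=1$. If no direct split of $\gamma$ is self-overlapping, then $\gamma$ is self-overlapping.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:strip}, some $\Wr_+^k(\gamma)$, drawn as in~\eqref{eq:spiral}, has a filling. Among this polygon and its direct splits, choose one that has a filling and as few crossings as possible, and call it $\delta$. No direct split of $\delta$ has a filling, so by Lemma~\ref{lem:slide} the filling of $\delta$ has no branch point. Hence $\delta$ is self-overlapping.

By hypothesis, $\delta$ is not a direct split of $\gamma$. So $\delta=\Wr_+^j(\gamma)$ for some $j\ge0$. Now~\eqref{eq:index} gives $1=\whit(\delta)=1+j$, and therefore $\delta=\gamma$.
\end{proof}

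Since self-overlapping curves have index $1$, we also recover the criterion of~\cite{EW} for \emph{strongly irreducible} curves.

\begin{corollary}[Strong Irreducibility Criterion]
Let $\gamma$ be a curve with a positive outer basepoint and $\whit(\gamma)=1$. If $\whit(\gamma_v)\le0$ at every crossing $v$, then $\gamma$ is self-overlapping.
\end{corollary}

\subsection{Counting the Wraps}

We first recall the remaining definitions of~\cite{EW}. The area of a nullhomotopy $H$ is the integral over $p\in\R^2$ of the number of components of $H^{-1}(p)$. The infimum $\sigma(\delta)$ of these areas for a curve $\delta$ is at least the winding area $W(\delta)=\int|\wn(p,\delta)|\,dp$; see~\cite{CW,FKW}. The curve is a (positive) \emph{interior boundary} if its winding numbers are non-negative, its Whitney index is positive, and its \emph{obstinance} $\sigma(\delta)-W(\delta)$ is zero.

A crossing is \emph{positive} if the second strand passes from the left of the first strand to its right, and \emph{negative} otherwise. If $\gamma$ has a positive outer basepoint, $n_+$ positive crossings and $n_-$ negative crossings, then Whitney's formula~\cite{Whitney,Titus60} states that
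\begin{equation}\label{eq:whitney}
\whit(\gamma)=1+n_+-n_-.
\end{equation}

Let $S$ be a set of crossings of $\delta$ whose intervals $[t_v,t_v^*]$ are pairwise nested or disjoint. Splitting at all of them, in any order, leaves $|S|+1$ \emph{pieces}. One piece contains the basepoint. For each $v\in S$ there is a further piece $C_v$, obtained from $\delta_v$ by deleting the smaller direct splits at members of $S$. We call $S$ a \emph{positive decomposition} if every piece is self-overlapping.

\begin{lemma}[Decomposable Curves are Interior Boundaries, cf.~\cite{FKW}]\label{lem:area}
A curve $\delta$ with a positive decomposition $S$ is an interior boundary, and $\whit(\delta)=|S|+1$.
\end{lemma}

\begin{proof}
Winding numbers and Whitney indices add over the pieces, so only the obstinance needs checking. Contract the pieces one at a time, beginning with the innermost intervals. For a piece with immersion $F$ and basepoint $F(z_0)$, use the homotopy $F((1-s)z+sz_0)$, where $z,z_0\in\partial\mathbb{D}^2$. A point $p$ off the curve is swept once for each of its preimages under $F$. Over all pieces it is swept $\wn(p,\delta)$ times, so $\sigma(\delta)\le W(\delta)$.
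\end{proof}

\begin{theorem}[One Wrap per Negative Crossing]\label{thm:wrap}
Let $\gamma$ have a positive outer basepoint and $n_-$ negative crossings. For every $k\ge n_-$, the curve $\Wr_+^k(\gamma)$ has a positive decomposition, and so it is an interior boundary.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:slide} and induction on the number of crossings, every polygon with a filling has a positive decomposition. By Lemma~\ref{lem:strip}, there is thus a least $k\ge0$ for which $\Wr_+^k(\gamma)$ has a positive decomposition $S$. Further wraps can be added as extra pieces, so it suffices to show that $k\le n_-$.

All members of $S$ are crossings of $\gamma$, since otherwise some $\Wr_+^j(\gamma)$ with $j<k$ would inherit a positive decomposition. Lemma~\ref{lem:area}, \eqref{eq:index} and~\eqref{eq:whitney} give
\[
|S|=k+n_+-n_-.
\]
It remains to prove that $|S|\le n_+$. Distinct pieces share no arcs, so this follows once we show that each $C_v$ contains the arc along which $\gamma$ arrives at some positive crossing for the second time.

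If $v$ is positive, the last arc of $C_v$ will do. Suppose that $v$ is negative. Then the arc along which $\gamma$ first arrives at $v$ lies in the wedge on the left of $C_v$ at $v$. The immersed disk of $C_v$ covers this wedge near $v$, so $\wn(\gamma(t_v-\varepsilon),C_v)\ge1$ for small $\varepsilon>0$. On the other hand, $\wn(\gamma(0),C_v)=0$, because the basepoint is outer. Hence, before time $t_v$, the curve $\gamma$ passes from the right of $C_v$ to its left at some crossing $u$. The second strand at $u$ belongs to $C_v$, and it passes from the left of the first strand to its right. So $u$ is positive, as required.
\end{proof}

The bound is attained for every value of $n_-$. A counterclockwise circle with $n_-$ small clockwise curls has index $1-n_-$, so fewer than $n_-$ wraps cannot make its index positive.

Clockwise wraps and negative interior boundaries are defined by reversing all orientations. To wrap against the sign of the basepoint, one first adds a small loop in the unbounded face and moves the basepoint onto it~\cite{EW}. This changes the sign of the basepoint and adds one crossing. Theorem~\ref{thm:wrap} therefore gives the general wrapping theorem of~\cite{EW} as well.

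\begin{corollary}[Wrapping in Either Direction]
Let $\gamma$ have an outer basepoint and $n$ crossings. Then $n+1$ counterclockwise wraps turn $\gamma$ into a positive interior boundary, and $n+1$ clockwise wraps turn it into a negative one.
\end{corollary}

\section{Discussion}

Each hypothesis of Theorem~\ref{thm:main} has one job in the proof. The basepoint lets us attach the spiral, irreducibility excludes the direct splits of $\gamma$, and the Whitney index excludes the wraps. The argument is also constructive: it produces the immersed disk from an explicit strip by subdividing, regluing and discarding triangles. We have not tried to make this procedure efficient. How quickly can the disk be found if the branch points are slid without subdividing first?

\end{document}
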